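\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defii}{Definition}
\newtheorem{rema}{Remark}[section]
\newtheorem{exa}{Example}[section]

\def\s{\mathfrak{s}}
\def\h{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\CC{\mathbb{C}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}
\def\om{\omega}
\def\dd{\partial}
\def\tr{\mathop{\mathrm{tr}}}
\def\rank{\mathop{\mathrm{rank}}}
\def\cyc{\sum_{\mathrm{cyc}}}
\def\qed{$\square$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Classification of monogenic linear-quadratic Poisson pencils on trivial central extensions of semisimple Lie algebras}
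\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panasyuk and Shevchishin constructed a 10-parametric family of centrally linearizable quadratic Poisson structures on $\gl(3)^*$. It is monogenic, i.e.\ parametrized by an irreducible module, and they conjectured that other semisimple Lie algebras also carry nontautological monogenic families. We find all monogenic families for all complex semisimple Lie algebras. Among the simple Lie algebras of rank at least two only $\sl(3)$ has nontautological ones, namely the 10-parametric family and its dual. For $\sl(2)$ and for every nonsimple algebra there are further families. They are elementary, and we list them. We also show that nonzero members of the two 10-parametric families can never be superposed.
\end{abstract}

\section*{Introduction}

A quadratic Poisson bracket compatible with a Lie--Poisson bracket produces commuting polynomials on the dual of the Lie algebra. Several integrable tops arise in this way, and in the basic examples the linear bracket is recovered from the quadratic one by a shift along the centre. This is so for the Sklyanin bracket on $\gl(2)^*$ \cite{Skl}, for its elliptic analogues on $\gl(n)^*$ \cite{KLO}, and for Sokolov's brackets on $\gl(3)^*$, which are related to the elliptic Calogero--Moser system \cite{Sok}.

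A general theory of such pairs is due to Panasyuk and Shevchishin \cite{PS}\footnote{The journal version is \cite{BPS}. We use the numbering of \cite{PS}.}. Let $\s$ be a complex semisimple Lie algebra and $\pi_1$ its Lie--Poisson bivector. A quadratic Poisson bivector on $(\s\oplus\CC)^*$ is \emph{centrally linearizable} (CL) if it vanishes, with linear part $\pi_1$, at a nonzero point of the line dual to the centre. By \cite[Th.~3.1]{PS} the corresponding brackets have the form
$$
\{f,g\}_2=\pi_X(f,g)+x_0\{f,g\},\qquad \{x_0,f\}_2=-\{q,f\},\qquad \pi_X:=\LL_X\pi_1 .
$$
Here $x_0$ is the central coordinate, $f,g$ are functions on $\s^*$, and $\{\,,\}$ is the bracket of $\pi_1$. The quadratic vector field $X$ and the quadratic form $q$ on $\s^*$ are subject to two \emph{basic identities}, (\ref{b1}) and (\ref{b2}) below. The form $q$ is the hamiltonian of the associated top. We have $\pi_X=0$ exactly when $X$ is hamiltonian \cite[Lemma~2.1]{PS}, so modules of vector fields will be compared modulo hamiltonian fields.

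\begin{defii}\rm
A quadratic vector field $X$ is \emph{admissible} if the basic identities hold for $X$ and some $q$. An irreducible $\s$-module of quadratic vector fields is \emph{monogenic} if all its elements are admissible and not all of them are hamiltonian.
\end{defii}

Every $\s$ has the \emph{tautological} solutions $X=\ell E$, $q=\ell^2/2$, where $\ell$ is a linear function and $E$ is the Euler field. The main theorem of \cite{PS} (Theorems 6.1 and 6.2) says that $\sl(3)$ has a 10-dimensional monogenic module, for some elements of which $q$ is not a Casimir function. It contains Sokolov's family, and the outer automorphism gives a second such module. A computer search reported in \cite{PS} found no other nontautological ones for $\sl(3)$, and it was conjectured there that they exist for other semisimple Lie algebras.

Other work has concentrated on constructions for $\gl(n)$. Krasnov and Zotov \cite{KZ} obtain quadratic brackets from the associative Yang--Baxter equation. Panasyuk and Skrypnyk \cite{PSk} attach a CL bracket to each solution of a linear-quadratic equation for two constant tensors, and recover two 10-parametric families for $n=3$. These results give sufficient conditions. The closest nonexistence result known to us, due to Donin \cite{Don}, singles out $\sl(n)$ in a different problem, that of quantizations invariant under the quantum group.

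In this paper we determine all monogenic modules. Let $\s=\s_1\oplus\dots\oplus\s_m$ be the decomposition into simple ideals, and identify $\s^*$ with $\s$ by a nondegenerate invariant form $\ip{\,}{}$. Let $E_j$ be the Euler field of $\s_j$, let $C_j=\ip{x_j}{x_j}$, and let $\dd_\ell$ be the constant vector field $\ell$. Our main result (Theorem~\ref{main}) is that, up to the numbering of the ideals, the monogenic modules are exactly the nonzero modules in the following list.
\begin{enumerate}
\item[(a)] $\{a\ell E+B\dd_\ell\mid \ell\in\s_1\}$, where $a\in\CC$ and $B=\sum_{j>1}b_jC_j$.
\item[(b)] For $\s_1=\sl(2)$: $\{\ell\sum_j a_jE_j+B\dd_\ell\mid\ell\in\s_1\}$, where $B=\sum_{j\ge1}b_jC_j$ and $(a_j-a_1)^2$ is the same for all $j>1$.
\item[(c)] For $\s_1=\sl(2)$: the gradients of the harmonic cubic forms on $\s_1$.
\item[(d)] For $\s=\sl(3)$: the fields $X_r(x)=r(x)x+xr(x)$, where the skew-symmetric operator $r:\s\to\s$ runs through one of the two 10-dimensional submodules $\Lambda_\pm$ of $\bigwedge^2\s$.
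\end{enumerate}
For simple $\s$, item (a) is the tautological module. So the conjecture fails for every simple Lie algebra of rank at least two other than $\sl(3)$. It holds for $\sl(2)$ and for the nonsimple algebras, but only through (a)--(c), where $q$ can be taken to be zero or the square of a linear function.

We also prove that $X_{r_++r_-}$, $r_\pm\in\Lambda_\pm$, is admissible only if $r_+=0$ or $r_-=0$. This settles a point left open in \cite[Sect.~5]{PSk}, and it removes the irreducibility assumption for simple $\s$ of rank at least two. We do not classify individual CL bivectors; these include the bivectors of all constant skew-symmetric solutions of the classical Yang--Baxter equation.

The idea of the proof is that, for a whole module $\W$, the first basic identity is an equation with values in $S^2\W^*$. At a point of a Cartan subalgebra it splits into one equation for each pair of weights, and some of these are very short. One of them, attached to three roots with sum zero, is of the kind used for invariant brackets on semisimple orbits in \cite{DGS}. The existence of the modules (d) is quoted from \cite{PS}. Nothing else relies on computer calculations.

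Section~\ref{pre} contains the rules of calculation, and Section~\ref{elem} treats the modules (a)--(c). In Section~\ref{gen} we derive the weight equations, and in Section~\ref{four} we solve them for four special classes of modules. Simple Lie algebras are dealt with in Section~\ref{simp} and the general case in Section~\ref{semi}. Superpositions are considered in Section~\ref{max}.

\section{Preliminaries on the basic identities}\label{pre}

An element $a\in\s$ also stands for the function $\ip a\cdot$, so that $\{a,b\}=[a,b]$. Polyvectors are regarded as operations on functions. For vector fields $Y,Y'$ and a bivector $\sigma$ put
\begin{gather*}
(Y\wedge Y')(f,g)=Yf\,Y'g-Yg\,Y'f,\qquad (\sigma\wedge Y)(f,g,k)=\cyc\sigma(f,g)\,Yk,\\
J(\sigma)(f,g,k)=\cyc\sigma(\sigma(f,g),k).
\end{gather*}
Let $J(\sigma,\sigma')$ be the symmetric bilinear form with $J(\sigma,\sigma)=J(\sigma)$. The Leibniz rule gives
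\begin{equation}\label{rules}
\begin{gathered}
\LL_{gY}\sigma=g\LL_Y\sigma+\sigma(g,\cdot)\wedge Y,\qquad
2J(g\sigma,\sigma')=2gJ(\sigma,\sigma')+\sigma\wedge\sigma'(g,\cdot),\\
2J(Y\wedge Y',\sigma)=\LL_Y\sigma\wedge Y'-\LL_{Y'}\sigma\wedge Y .
\end{gathered}
\end{equation}
We have $\pi_X(f,g)=X\{f,g\}-\{Xf,g\}-\{f,Xg\}$ and $J(\pi_1,\pi_X)=0$. The Jacobi identity for $\{\,,\}_2$ is equivalent to the basic identities
\begin{gather}
J(\pi_X)=\pi_1\wedge\{q,\cdot\},\label{b1}\\
\LL_{\{q,\cdot\}}\pi_X=0.\label{b2}
\end{gather}
By (\ref{b1}), the value $J_x$ of $J(\pi_X)$ at a point $x$ satisfies
\begin{equation}\label{van}
J_x(a,b,c)=0\quad\mbox{if $[x,a]=0$, or if $\{a,b\},\{b,c\},\{c,a\}$ vanish at $x$.}
\end{equation}
In particular $J(\pi_X)(C,\cdot,\cdot)=0$ for every Casimir function $C$ of $\pi_1$.

For $\ell\in\s$ put $Z_\ell=\{\ell,\cdot\}$. Then $\pi_{\ell E}=-\ell\pi_1+Z_\ell\wedge E$, and (\ref{rules}) yields
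\begin{equation}\label{tw}
J(\pi_{\ell E})=\ell\,\pi_1\wedge Z_\ell,\qquad
2J(\pi_{\ell E},\pi_X)=\LL_{Z_\ell}\pi_X\wedge E-\pi_1\wedge\pi_X(\ell,\cdot).
\end{equation}

\begin{lemm}\label{comm}
Let $(X,q)$ satisfy (\ref{b1}), and let $g$ be a polynomial such that $\{g,\cdot\}$ commutes with $X$. Then
\begin{enumerate}
\item $\{XC,Xg\}=0$ for every Casimir polynomial $C$;
\item if $g=\ell$ is linear and $t\in\CC$, the pair $(X+t\ell E,\ q+tX\ell+t^2\ell^2/2)$ satisfies (\ref{b1}).
\end{enumerate}
\end{lemm}

\noindent The assumption means that $\pi_X(g,\cdot)=-\{Xg,\cdot\}$. With (\ref{tw}) this gives Item 2. The same formula holds for $C$, so $\pi_X(g,C)=0$ and
$$
0=J(\pi_X)(C,g,f)=-\{\{XC,Xg\},f\}
$$
for all $f$. Thus $\{XC,Xg\}$ is a Casimir function. Being a Poisson bracket, it has zero mean on each orbit of the compact real form. Hence it vanishes. \qed

\section{Elementary monogenic modules}\label{elem}

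\begin{theo}\label{fam}
Let $B=\sum_jb_jC_j$. The fields $X=\ell\sum_ja_jE_j+B\dd_\ell$ satisfy (\ref{b1}) for all $\ell\in\s_1$ if and only if they are of type {\rm(a)} or {\rm(b)}. In this case they are admissible, with $q$ proportional to $\ell^2$.
\end{theo}

\noindent In studying (\ref{b1}) we may assume $a_1=0$, by Lemma~\ref{comm}(2). Write $\pi_1=\sum_j\pi^{(j)}$, $E'=\sum_j a_jE_j$, $Z=Z_\ell$, and let $P$ be the constant bivector $P(a,b)=\ip\ell{[a,b]}$. Then
$$
\pi_X=-\ell\sum_j a_j\pi^{(j)}+BP+Z\wedge E'.
$$
We have $P(\ell,\cdot)=0$ and $P(B,\cdot)=-2b_1Z$, and $Z$ preserves each summand. So (\ref{rules}) gives
$$
J(\pi_X)=-\Big(\ell\sum_{j>1}a_j^2\pi^{(j)}+(E'B+2b_1B)P\Big)\wedge Z.
$$
Let $V$ be the $\s_1$-component of the field $\{q,\cdot\}$. Evaluating (\ref{b1}) on two elements of $\s_j$ and one of $\s_1$ we get $V=-a_j^2\ell Z$ for each $j>1$. Hence these $a_j^2$ have a common value $s$ (put $s=0$ if $m=1$). If $\s_1=\sl(2)$, then $P\wedge Z=\pi^{(1)}\wedge Z=0$, and (\ref{b1}) holds with $q=-s\ell^2/2$.

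Let $\rank\s_1\ge2$. Up to sign, the contraction of $P\wedge Z$ with a Casimir function $C$ of $\s_1$ is $[\ell,\nabla C]\wedge[\ell,x]$. This is nonzero for a suitable $C$ if $x$ is regular in a Cartan subalgebra and $\ell$ is the sum of two simple root vectors. Therefore $E'B+2b_1B=0$, and the coefficient of $C_1$ gives $b_1=0$. On three elements of $\s_1$ identity (\ref{b1}) now reads $\pi^{(1)}\wedge V=0$. So $V=0$ and $s=0$. Conversely, $J(\pi_X)=0$ if $b_1=s=0$.

For arbitrary $a_1$, Lemma~\ref{comm}(2) changes $q$ by a multiple of $\ell^2$ and a Casimir function, which can be dropped. Finally, $X\ell=a_1\ell^2+\ip\ell\ell B$, whence $\LL_{\ell Z}\pi_X=-\{X\ell,\cdot\}\wedge Z=0$. This is (\ref{b2}). \qed

\begin{exa}\label{sl2}\rm
Realize $\sl(2)$ as $\CC^3$ with the vector product. Then $\pi_1$ is the Jacobian bivector of $\ip xx/2$. If $F$ is a harmonic cubic form, $X=\nabla F$ is divergence free, so $\pi_X$ is the Jacobian bivector of $3F$. It is Poisson, hence the module (c) is monogenic, with $q=0$.

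The quadratic vector fields on $\sl(2)$ form modules of dimensions $7,5,3,3$. These are (c), the hamiltonian fields, $\{\ell E\}$ and $\{C_1\dd_\ell\}$. So the list is complete for $\sl(2)$.
\end{exa}

\section{Monogenic modules: general results}\label{gen}

In Sections~\ref{gen}--\ref{semi}, $\W$ is an irreducible nonhamiltonian module of quadratic vector fields, each of which satisfies (\ref{b1}) with some $q$. We put $M=\W^*$.

Fix a Cartan subalgebra $\h$ with root system $R$ and Weyl group $W$, and let $s_\al$ be the reflection in a root $\al$. Choose root vectors with $\ip{e_\al}{e_{-\al}}=1$, and put $h_\al=[e_\al,e_{-\al}]$, $\dd_\al=\dd_{e_\al}$. The weight spaces of $M$ are denoted by $M_\mu$.

We treat quantities which are linear or quadratic in $X\in\W$ as elements of $M$ or $S^2M$. Thus $\ip{X(x)}a$ becomes $\ph_x(a)=\ph(x,x;a)$, where $\ph:S^2\s\otimes\s\to M$ is equivariant. The bivector $\pi_X$ becomes
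\begin{equation}\label{pi}
\begin{split}
\pi_x(a,b)&=\ph_x([a,b])+2\ph(x,[a,x];b)-2\ph(x,[b,x];a)\\
&=a\,\ph_x(b)-b\,\ph_x(a)-\ph_x([a,b]),
\end{split}
\end{equation}
where the last line uses the action of $\s$ on $M$. Condition (\ref{van}) holds in $S^2M$ for
$$
J_x(a,b,c)=\cyc\sum_k\dd_{e_k}\pi(a,b)\cdot\pi_x(e^k,c),
$$
with $\{e_k\}$, $\{e^k\}$ dual bases of $\s$. If $x\in\h$ and all the arguments are weight vectors, both factors of each summand are weight vectors.

\begin{lemm}\label{trian}
If $\al,\be,\ga\in R$ and $\al+\be+\ga=0$, then at every $x\in\h$
\begin{equation}\label{T}
\cyc\dd_\ga\pi(e_\al,e_\be)\cdot\pi_x(e_{-\ga},e_\ga)=0.
\end{equation}
\end{lemm}

\noindent This is the component in $S^2M_0$ of the equation $J_x(e_\al,e_\be,e_\ga)=0$. \qed

\medskip

For $x,h\in\h$ put $u(x;h)=\ph_x(h)\in M_0$. By equivariance,
\begin{equation}\label{eu}
e_\al u(x;h)=-2\al(x)\ph(x,e_\al;h)-\al(h)\ph_x(e_\al).
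\end{equation}
A representative $n_w$ of $w\in W$ in the adjoint group satisfies $n_wu(x;h)=u(wx;wh)$. We shall use two facts from the representation theory of $\sl(2)$. If $h_\al v=0$, then $e_\al v=0$ is equivalent to $e_{-\al}v=0$, and
\begin{equation}\label{odd}
e_\al^2v=0\quad\mbox{implies}\quad e_\al n_{s_\al}v=-e_\al v.
\end{equation}

\begin{lemm}\label{rk}
Let $e_\al u\ne0$. Then
$$
e_\al u(x;h)=f_\al(x)\ip{\xi_\al(x)}h
$$
for homogeneous polynomial maps $f_\al:\h\to M_\al$ and $\xi_\al:\h\to\h$, where $\xi_\al$ has coprime components and $\deg f_\al+\deg\xi_\al=2$. The line $\CC\xi_\al=\CC\xi_{-\al}$ is uniquely determined, and $w\in W$ takes it to $\CC\xi_{w\al}$. Either $\al$ divides $f_\al$, or $\xi_\al(x)\in\CC h_\al$ for all $x\in\ker\al$.
\end{lemm}

\noindent Let $x\in\h$ be regular. Every $h\in\h$ equals $\nabla C(x)$ for a Casimir polynomial $C$. The functions $XC$ form an equivariant map $F:\s\to M$, and
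\begin{equation}\label{dF}
F(x)=v:=u(x;h),\qquad \dd_\de F(x)=-e_\de v/\de(x)\quad(\de\in R).
\end{equation}
Let $h',C',F',v'$ be a second such collection. By Lemma~\ref{comm}(1),
$$
0=\{F,F'\}(x)=\sum_{\de\in R}\frac{e_\de v\cdot e_{-\de}v'}{\de(x)}.
$$
The component in $M_\al\otimes M_{-\al}$ is $e_\al v\otimes e_{-\al}v'=e_\al v'\otimes e_{-\al}v$. So the map $h\mapsto e_\al u(x;h)$ has rank at most one, and the factorization follows from Gauss' lemma. The line $\CC\xi_\al$ is determined by the kernel of this map at generic $x$, which gives the second assertion. The last one follows from (\ref{eu}). \qed

\medskip

For roots with $\al+\be\notin R\cup\{0\}$, and $x,h\in\h$, put
$$
H_{\al\be}(x;h)=e_\al e_\be u(x;h)=e_\be e_\al u(x;h),\qquad p_{\al\be}(x)=\pi_x(e_\al,e_\be).
$$
If $H_{\al\be}\ne0$, then $\CC\xi_\al=\CC\xi_\be$.

\begin{lemm}\label{two}
Let $\al+\be\notin R\cup\{0\}$.
\begin{enumerate}
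\item If $\al\ne\be$, $H_{\al\be}\ne0$ and $p_{\al\be}=0$, then $\xi_\al$ is constant.
\item If $\ga\in R$, $\ga-\be\notin R\cup\{0\}$ and $\ga-\al-\be\notin R$, then
$$
H_{\al\be}\otimes p_{-\be,\ga}+p_{\be\al}\otimes H_{-\be,\ga}=0.
$$
\item Let $H_{\al\be}\ne0$, and let $w\in W$ satisfy $w\be=-\be$ and $w\al-\al-\be\notin R$. Then $p_{\al\be}=\kappa H_{\al\be}$ for a scalar rational function $\kappa(x,h)$, and $\kappa(wx,wh)=-\kappa(x,h)$.
\end{enumerate}
\end{lemm}

\noindent Put $A(x)=2\ph(x,e_\al;e_\be)$ and $A'(x)=2\ph(x,e_\be;e_\al)$. By (\ref{pi}) and (\ref{eu}),
\begin{equation}\label{Hp}
\begin{split}
p_{\al\be}&=\be(x)A'(x)-\al(x)A(x),\\
H_{\al\be}&=2\al(x)\be(x)\ph(e_\al,e_\be;h)+\al(x)\be(h)A(x)+\be(x)\al(h)A'(x).
\end{split}
\end{equation}
If $p_{\al\be}=0$, then $\be$ divides $A$ and $\al$ divides $A'$. So $\al(x)\be(x)$ divides $H_{\al\be}=e_\be f_\al\,\ip{\xi_\al}h$, and hence divides $e_\be f_\al$. This proves Item 1.

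Keep the notation of (\ref{dF}). Since $\pi(a,C)=\{F,a\}=aF$, we have
$$
0=J(e_\al,e_\ga,C)=\pi(\pi(e_\al,e_\ga),C)+\pi(e_\ga F,e_\al)-\pi(e_\al F,e_\ga).
$$
Evaluate at $x$ and take the component in $M_\mu\cdot M_\nu$, where $\mu=\al+\be$ and $\nu=\ga-\be$. These weights are distinct, because $\ga-\al-\be\ne\be$. Each summand of the first term contains a factor $e^kv$ with weight in $R\cup\{0\}$, so this term does not contribute. For the same reason the derivatives along $\h$ in the other two terms do not contribute. There remains
$$
\sum_{\de\in R}\frac{e_\al e_\de v\cdot\pi_x(e_{-\de},e_\ga)-e_\ga e_\de v\cdot\pi_x(e_{-\de},e_\al)}{\de(x)}.
$$
The first product has the weights $\mu,\nu$ only for $\de=\be$ or $\de=\ga-\al-\be$, and the second only for the opposite values of $\de$. As $\ga-\al-\be$ is not a root, Item 2 follows.

For Item 3 take $\ga=w\al$. Up to a common nonzero factor, $n_w$ maps $H_{\al\be}(x;h)$ to $H_{-\be,\ga}(wx;wh)$ and $p_{\be\al}(x)$ to $p_{-\be,\ga}(wx)$. In particular $H_{-\be,\ga}\ne0$. By Item 2, $p_{\be\al}=-\kappa H_{\al\be}$ and $p_{-\be,\ga}=\kappa H_{-\be,\ga}$ for a scalar function $\kappa$. Applying $n_w$ to the first equality and comparing with the second, we see that $\kappa$ is odd under $w$. \qed

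\begin{lemm}\label{dix}
If $u=0$, then $M$ is a quotient of $\bigwedge^2\s$, and $\pi_x(a,b)$ is the image of $[x,a]\wedge[x,b]$ under a suitably normalized quotient map.
\end{lemm}

\noindent The functions $XC$, for $X\in\W$ and Casimir polynomials $C$, vanish on $\h$. By the invariance of $\W$ they vanish everywhere. By Dixmier's theorem \cite[Th.~2.1]{Dix}, a polynomial vector field on $\s$ which annihilates all invariant polynomials has the form $[x,Y(x)]$ with $Y$ polynomial. In our case $Y$ can be taken linear, and its symmetric part gives a hamiltonian field. So we may assume that $\ph_x(a)$ is the image of $x\wedge[x,a]$. Then (\ref{pi}) gives $\pi_x(a,b)=-2[x,a]\wedge[x,b]$. \qed

\section{Four particular classes of modules}\label{four}

In this section and the next, $\s$ is simple of rank at least two and $\theta$ is its highest root. If all roots have the same length, they count as long. We use the standard coordinates $\ep_i$ for root systems, and we often write $\al$ for $\al(x)$.

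We need the following known decompositions \cite[Table~5]{OV}, \cite{Kos}. The module $\bigwedge^2\s$ is the sum of $\s$ and the irreducible modules with highest vectors $e_\theta\wedge e_{\theta-\al_0}$, where $\al_0$ runs through the simple roots not orthogonal to $\theta$. The module $S^2\s$ is multiplicity free. It has three components for $A_2$ and the exceptional types, five for $D_4$, and four otherwise. The only common component of $S^2\s$ and $\bigwedge^2\s$ is $\s$ in type $A$, where it is given by the traceless part of $x^2$.

\begin{lemm}\label{u0}
We have $u\ne0$.
\end{lemm}

\noindent Suppose that $u=0$, and let $r_\al=-r_{-\al}$ be the image of $e_\al\wedge e_{-\al}$ in $M$. If $\al+\be+\ga=0$, then $[e_\al,e_\be]=Ne_{-\ga}$, with the same $N\ne0$ for all cyclic permutations. Lemma~\ref{dix} gives $\dd_\ga\pi(e_\al,e_\be)=-N(\al r_\al+\be r_\be)$ and $\pi_x(e_{-\ga},e_\ga)=\ga^2r_\ga$. So (\ref{T}) becomes
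\begin{equation}\label{rr}
r_\al r_\be+r_\be r_\ga+r_\ga r_\al=0.
\end{equation}
A nondegenerate ternary quadratic form has no isotropic plane. Hence $r_\al,r_\be,r_\ga$ lie on a line. If $\al$ and $\be$ have equal length, $n_{s_\ga}$ interchanges $r_\al$ and $-r_\be$, so that $r_\be=\pm r_\al$.

Outside type $C$ (which includes $B_2$) there is a triple of long roots. For it (\ref{rr}) reads $3r_\al^2=0$ or $-r_\al^2=0$. In type $C$ take orthogonal short roots $\al,\be$ with $\al\pm\be\in R$. Changing the sign of $\be$ we may assume $r_\be=-r_\al$, and again $r_\al=0$. In both cases, by $W$-symmetry, $r_\de=0$ for $\de=\theta-\al_0$. Applying $e_\theta e_\de$ we see that $e_\theta\wedge e_\de$ maps to zero. So $M=\s$. But then $r_\de$ is a nonzero multiple of $h_\de$, a contradiction. \qed

\begin{lemm}\label{eu0}
We have $e_\theta u\ne0$.
\end{lemm}

\noindent Otherwise the values of $u$ are invariant under the semisimple subalgebra $\kk\supset\h$ generated by the long root vectors. By Lemma~\ref{u0} there is a $\kk$-invariant $X\in\W$ on which $u$ does not vanish. The $\kk$-component of $X|_\kk$ is then a nonzero equivariant quadratic map $\kk\to\kk$. The algebra $\kk$ is simple or a sum of copies of $\sl(2)$. So $\kk=\sl(n)$ with $n\ge3$, and up to a factor $\ip{X(x)}a=\tr(x^2a)$ for $x,a\in\kk$. By (\ref{pi}), $\pi_X(a,b)=-\tr(x^2[a,b])$ for $x,a,b\in\kk$. For the root vectors $E_{12},E_{23},E_{31}$, equation (\ref{T}) becomes $\cyc(x_1+x_3)^2(x_1-x_3)=0$. This fails at $(x_1,x_2,x_3)=(1,0,-1)$. \qed

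\begin{lemm}\label{so6}
If $\s=\so(6)$, then $M$ is not the 20-dimensional module of symmetric operators on $\CC^6$ modulo scalars.
\end{lemm}

\noindent Suppose it is. We have $S^2\s=84+20+15+1$ and $M\otimes\s=175+45+\overline{45}+20+15$. So $M$ occurs twice among the quadratic vector fields, and one copy is hamiltonian. Let $x^\#$ be the gradient of the Pfaffian. For $\ph_x(a)=x^\#a+ax^\#$, formula (\ref{pi}) gives
$$
\pi_x(a,b)=2(ax^\#b-bx^\#a).
$$
On $\gl(3)\subset\so(6)$ we can normalize $x^\#$ to be the adjugate matrix, and read this formula in $3\times3$ matrices modulo scalars. At a diagonal $x$ the derivative of $x^\#$ along $E_{31}$ is $-x_2E_{31}$. Hence
$$
\dd_{E_{31}}\pi(E_{12},E_{23})=2x_2E_{22},\qquad \pi_x(E_{13},E_{31})=2x_2(x_1E_{11}-x_3E_{33}).
$$
In particular $\pi\ne0$, so this is the only case to consider. The left-hand side of (\ref{T}) equals $4\cyc x_1x_2(x_2-x_1)\,E_{11}\cdot E_{22}\in S^2M$. It is nonzero at a generic point with $x_3=0$. \qed

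\begin{lemm}\label{adj}
If $M=\s$, then $\W$ is the tautological module.
\end{lemm}

\noindent Now $x\mapsto\ph_x$ is an equivariant quadratic map from $\s$ to $\mathrm{End}\,\s=S^2\s\oplus\bigwedge^2\s$. Its skew-symmetric part exists only in type $A$, where it is a multiple of $[x^2,\cdot]$ and gives hamiltonian fields. We discard it. Then $\W$ consists of the fields $X_\ell(x)=\ph_x(\ell)$. With $C=\ip xx$, they have the form
$$
X_\ell(x)=t_0\ip x\ell x+t_1C\ell+t_2[x,[x,\ell]]+t_3(x^2\ell+\ell x^2)+t_4\dd_\ell\nabla\mathrm{Pf}.
$$
The term with $t_3$ is present only for the classical types other than $A_2$ (in type $A$ take its traceless part), and the term with $t_4$ only for $D_4$. Indeed, the number of terms is the number of components of $S^2\s$. They are independent, since for $x,\ell\in\h$ the term with $t_2$ vanishes and the others remain independent.

The field $X_\ell$ commutes with $Z_\ell$, so by Lemma~\ref{comm}(2) we may assume $t_0=0$. It suffices to prove $t_2=t_3=t_4=0$, because then $t_1=0$ by Theorem~\ref{fam}.

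For $x\in\h$ write $\ph_x(e_{\pm\al})=g_\al e_{\pm\al}$ and $U=\ph_x|_\h$. Let $\al+\be+\ga=0$ and $[e_\al,e_\be]=Ne_{-\ga}$. By (\ref{pi}),
$$
\eta_\ga:=\pi_x(e_\ga,e_{-\ga})=2g_\ga h_\ga-Uh_\ga,\qquad \pi_x(e_\al,e_\be)=N(g_\al+g_\be-g_\ga)e_{-\ga}.
$$
Equivariance gives $\ga(x)\dd_\ga\pi(a,b)=\pi_x([e_\ga,a],b)+\pi_x(a,[e_\ga,b])-e_\ga\pi_x(a,b)$. So (\ref{T}) is the following equation in $S^2\h$:
\begin{equation}\label{Tad}
\cyc\eta_\ga\cdot\tau_\ga=0,\qquad\mbox{where}\quad
\tau_\ga=\frac{\eta_\al+\eta_\be+(g_\al+g_\be-g_\ga)h_\ga}{\ga}.
\end{equation}

Let first $\s$ be classical of rank at least three. Put $\Pi=\CC h_\al+\CC h_\be$ and $z=\be h_\al-\al h_\be$. In $S^2(\h/\Pi)$ the sum in (\ref{Tad}) equals $-\cyc(Uh_\ga)^2/\ga=(Uz)^2/(\al\be\ga)$. Thus $Uz\in\Pi$. Take $\al=\ep_1-\ep_2$ and $\be=\ep_2-\ep_3$, so that $z=(x_2-x_3,x_3-x_1,x_1-x_2,0,\dots)$. Pairing $Uz$ with $\ep_1+\ep_2+\ep_3$ (with $\ep_1+\ep_2+\ep_3-3\ep_4$ in type $A$) gives $t_3\cyc x_1^2(x_2-x_3)=0$. For $D_4$, pairing with $\ep_4$ gives $t_4\cyc x_2x_3(x_2-x_3)=0$. So $t_3=t_4=0$ in every type except possibly $B_2$.

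If $t_3=t_4=0$, then $\eta_\ga=(t_1C+2t_2\ga^2)h_\ga$ and $\tau_\ga=-2t_2(\al h_\al+\be h_\be)$. The sum in (\ref{Tad}) is
\begin{equation}\label{t2}
2t_2\cyc\ga\,(t_1C+2t_2\al\be)\,h_\al h_\be .
\end{equation}
The three products $h_\al h_\be$, $h_\be h_\ga$, $h_\ga h_\al$ are linearly independent, so $t_2=0$.

It remains to consider $\so(5)$. Take $\al=\ep_1$, $\be=\ep_2$ and $C=x_1^2+x_2^2$. The term with $t_3$ adds $t_3x_1^2$, $t_3x_2^2$, $t_3C$ to $g_\al,g_\be,g_\ga$, and $2t_3\,\mathrm{diag}(x_1^2,x_2^2)$ to $U$. Hence it adds
$$
-2t_3(x_2^2h_\al+x_1^2h_\be)\ \mbox{ to }\eta_\ga,\qquad -2t_3x_1h_\be\ \mbox{ to }\tau_\al,\qquad -2t_3x_2h_\al\ \mbox{ to }\tau_\be,
$$
and leaves $\eta_\al,\eta_\be,\tau_\ga$ unchanged. Combining this with (\ref{t2}), we find that in the basis $h_\al^2,h_\al h_\be,h_\be^2$ the middle coefficient of (\ref{Tad}) is
$$
2\ga\,\big(t_1(2t_2+t_3)C-2t_2^2x_1x_2\big).
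$$
So $t_2=0$ and $t_1t_3=0$, and we only have to exclude $X_\ell=x^2\ell+\ell x^2$. For this field, Lemma~\ref{comm}(1) with $g=\ell$ says that $\tr(\ell^2x^2)$ and $\tr(\ell x^3)$ Poisson commute. Their bracket is a nonzero multiple of $\tr(\ell^2x\ell x^3-\ell^2x^3\ell x)$. Use the generators $F_{ij}=E_{ij}-E_{-j,-i}$, $|i|,|j|\le2$, of $\so(5)$. For $\ell=F_{10}+F_{02}+F_{21}$ and $x=x_1F_{11}+x_2F_{22}$ this trace is $2x_1x_2(x_1^2-x_2^2)\ne0$. \qed

\section{Monogenic modules over simple Lie algebras}\label{simp}

By Lemma~\ref{eu0} the map $\xi:=\xi_\theta$ is defined. Let $G\subset W$ be the stabilizer of the line $\CC\xi$. By Lemma~\ref{rk}, if $\CC\xi_\de=\CC\xi$, then $G$ contains $s_\de$ and the reflections in all roots orthogonal to $\de$.

The \emph{level} of a weight $\mu$ is $\ip\mu{\theta^\vee}$. The roots of level zero form a subsystem $R_0$, whose Weyl group $W_0$ lies in $G$. Note that $H_{\theta\be}$ is defined for all roots $\be$ of nonnegative level.

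\begin{lemm}\label{chi}
Suppose that $G=W$, and let $\chi$ be the character by which $W$ acts on $\CC\xi$. Let $H_{\theta\be}\ne0$ for a root $\be$ of level $0$ or $1$.
\begin{enumerate}
\item Either $\deg\xi=1$ and $\rank\s=2$, or $\deg\xi=2$ and $\chi(s_\theta)=\chi(s_\be)=-1$.
\item If $\deg\xi=2$ and $\chi=\det$, then $\s=\sl(3)$ and $\ip{\xi(x)}x$ is a nonzero multiple of the product $\Delta$ of the positive roots.
\end{enumerate}
\end{lemm}

\noindent Put $n=\rank\s$. Since $\h$ is irreducible, $\deg\xi\ne0$. If $\deg\xi=1$, then $\h\cong\h\otimes\chi$. A reflection has trace $n-2$, so for $n\ge3$ we get $\chi=1$ and may take $\xi(x)=x$. By Lemma~\ref{rk}, $\theta$ then divides $f_\theta$ and $\be$ divides $f_\be$. The nonzero linear map $e_\be f_\theta$ is proportional to $e_\theta f_\be$, so it is divisible by both roots. This is impossible.

If $\deg\xi=2$, then $f_\theta$ and $f_\be$ are constant. For $\de=\theta,\be$ the restriction of $\xi$ to $\ker\de$ is nonzero, and by Lemma~\ref{rk} it takes values in $\CC h_\de$. Hence $\chi(s_\de)=-1$.

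For Item 2, let $d_1=2,\dots,d_n$ be the degrees of the basic $W$-invariants, in increasing order. The derivatives of these invariants along $\xi$ are not all zero. They are skew-invariant of degrees $d_i+1$, so each is the product of $\Delta$ and an invariant. We have $\deg\Delta=nd_n/2$, which exceeds $d_n+1$ for $n\ge3$. For $n=2$ the derivative of degree $d_2+1=\deg\Delta+1$ vanishes, as there are no linear invariants. So $\ip{\xi(x)}x\ne0$ and $\deg\Delta=3$. \qed

\begin{lemm}\label{lev1}
If $H_{\theta\be}\ne0$ for a root $\be$ of level one, then $\s=\sl(3)$ and $\W$ is one of the modules {\rm(d)}.
\end{lemm}

\noindent We first show that $G=W$. The group $G$ contains the reflection in a root which is longest among the roots of level one. If $\be$ is not such a root, the type is $B_n$ with $n\ge3$, $F_4$ or $G_2$. In the first two cases we may assume $\theta=\ep_1+\ep_2$ and $\be=\ep_1$, and we take the root $\ep_2+\ep_3\perp\be$. For $G_2$ we take $-s_\be\theta$. A longest root of level one is $W_0$-conjugate to a simple root. Outside type $A$ there is only one simple root of level one, so $G$ contains all simple reflections. In type $A$ it contains $s_\theta$ and all simple reflections but at most one. In both cases $G=W$.

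By Lemmas~\ref{chi}(1) and \ref{two}(1), $p_{\theta\be}\ne0$. Lemma~\ref{two}(3) applies with $w=s_\be$, and also, after exchanging the two roots, with $w=s_\theta$. Therefore
\begin{equation}\label{rho}
p_{\theta\be}(x)=\rho(x)\,e_\be f_\theta(x),
\end{equation}
where the rational function $\rho=\kappa\ip\xi h$ is semi-invariant, with character $\chi\cdot\det$, under the group $D$ generated by $s_\theta,s_\be$.

Suppose $\deg\xi=1$, so that the rank is two. In lowest terms, $\rho$ is linear or has a linear denominator. This gives a $D$-semi-invariant linear form. But the dihedral group $D$ has order at least six and is irreducible on $\h$. Hence $\deg\xi=2$ and $\chi(s_\theta)=\chi(s_\be)=-1$.

If there are two root lengths and $\be$ is long, then $\be$ is the sum of two short roots of levels $0$ and $1$. For one of them, say $\de$, we have $H_{\theta\de}\ne0$, and so $\chi(s_\de)=-1$. Thus $\chi=\det$ in all cases. By Lemma~\ref{chi}(2), $\s=\sl(3)$. Moreover, by (\ref{rho}), $p_{\theta\be}$ is the product of a $W$-invariant quadratic form and a constant vector.

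Applying the outer automorphism if necessary, assume $e_\theta=E_{13}$ and $e_\be=E_{12}$. Then $\theta+\be=3\om_1$ is a weight of $M$, where $\om_1,\om_2$ are the fundamental weights. All the lines $\CC\xi_\al$ coincide, and $M$ has no invariants. So $u(x;h)=0$ whenever $\ip{\xi(x)}h=0$, that is, $u=v\ip{\xi(x)}h$ with a constant $v\ne0$. By Lemma~\ref{chi}(2), the cubic forms $\ip{X(x)}x$, $X\in\W$, form a nonzero module and vanish at all semisimple matrices with a multiple eigenvalue.

The module $S^3\s$ is multiplicity free, with components of dimensions $64$, $27$, $8$, $1$, $10$, $10$. The first four contain $x_{13}^3$, $x_{13}(x^2)_{13}$, $x_{13}\tr x^2$ and $\tr x^3$ respectively. None of these vanishes at $\sum_{i\ne j}E_{ij}$, whose eigenvalues are $2,-1,-1$. So $M$ is the 10-dimensional quotient of $\bigwedge^2\s$ with highest vector $e_\theta\wedge e_\be$.

As $M\otimes\s=35+27+10+8$ and $S^2\s=27+8+1$, there are two independent maps $\ph$. For the maps given by $x\wedge(xa+ax)$ (with the trace removed) and by $x\wedge[x,a]$, formula (\ref{Hp}) yields
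$$
p_{\theta\be}=-\tr(x^2)\,e_\theta\wedge e_\be\qquad\mbox{and}\qquad p_{\theta\be}=-2\theta(x)\be(x)\,e_\theta\wedge e_\be
$$
respectively. So they form a basis, and the invariance of the coefficient forces $\ph$ to be a multiple of the first. This is (d). \qed

\begin{lemm}\label{lev0}
If $H_{\theta\be}=0$ for all roots $\be$ of level one, then $M=\s$.
\end{lemm}

\noindent The root vectors of level one generate the nilradical of the parabolic subalgebra defined by $\theta^\vee$. So the values of $e_\theta u$ are killed by this nilradical. They therefore lie in the top eigenspace of $\theta^\vee$ in $M$, which is irreducible over the Levi subalgebra. Consequently
\begin{equation}\label{le2}
\ip\mu{\de^\vee}\le2\quad\mbox{for all weights $\mu$ of $M$ and all long roots $\de$.}
\end{equation}
If $H_{\theta\be}=0$ for all $\be\in R_0$, then $e_\theta u$ is a highest vector and $M=\s$. Suppose that $H_{\theta\be}\ne0$ for some $\be$ in an irreducible component $R'$ of $R_0$.

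\emph{Let $\rank R'\ge2$}, so that $\rank\s\ge3$. The vectors of the shortest roots of $R'$ generate the subalgebra corresponding to $R'$. Hence we may assume that $\be$ is such a root. For $\de\in W_0\be$ the operator $e_\de$ kills $u(x;h)$ whenever $\ip{\xi(x)}h=0$. Taking commutators, we get the same for all $\de\in R'$. Also $e_\de u\ne0$, because $\de$ is conjugate to $\theta$ or to $\be$. So $\CC\xi_\de=\CC\xi$ for all $\de\in R'$.

The Dynkin diagram is a tree, so each simple root of level one is orthogonal to some simple root of $R'$. Hence $G=W$. By Lemma~\ref{chi}(1), $\deg\xi=2$ and $\chi(s_\theta)=\chi(s_\be)=-1$. If $R$ has two root lengths, then $R'$ is $B_{n-2}\subset B_n$, $C_{n-1}\subset C_n$ or $C_3\subset F_4$, and $\be$ is short. Thus $\chi=\det$, which contradicts Lemma~\ref{chi}(2).

\emph{Let $R'=\{\pm\be\}$}, so that the type is $A_3$, $B_n$, $D_n$ or $G_2$. We claim that $\theta+\be+\de$ violates (\ref{le2}) for every $\de\in R_0\setminus\{-\be\}$. If $\de=\be$ is long, its pairing with $\be^\vee$ is $4$. In $G_2$ the weight $\theta+2\be$ has pairing $3$ with the coroot of a long root of level one. In the remaining cases $\theta+\be+\de$ is conjugate to $2\ep_1+\ep_2$ or $2\ep_1+\ep_2+\ep_3$, and these have pairing $3$ with $\ep_1+\ep_2$.

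So $H=H_{\theta\be}$ is killed by $e_\theta$, by $e_\be$, and by $e_\de$ for $\de\in R_0\setminus R'$. The subalgebras $\sl(2)$ of $\theta$, $\be$ and such a $\de$ commute with each other. By (\ref{odd}), the polynomial $H(x;h)$ is odd under $s_\theta$ and under $s_\be$. It is even under $s_\de$, since its values are invariant under the $\sl(2)$ of $\de$.

The total degree of $H$ in $(x,h)$ is three. Hence each of its monomials has degree one in the coordinates along $h_\theta$, degree one in those along $h_\be$, and degree one in those along $\h'=\ker\theta\cap\ker\be$. Outside type $A$ the vectors $h_\de$, $\de\in R_0\setminus R'$, span $\h'$. Then no nonzero linear form on $\h'$ is fixed by all these $s_\de$, and so $H=0$, a contradiction.

In type $A_3=D_3$ the weights of level two have the form $\theta+k\be$, and $\theta+2\be$ is not among them. So the highest weight of $M$ is $\theta+\be$. This is the module excluded by Lemma~\ref{so6}. \qed

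\medskip

Lemmas~\ref{lev1}, \ref{lev0} and \ref{adj} give the following result.

\begin{theo}\label{simple}
Let $\s$ be a simple Lie algebra of rank at least two. Let $\W$ be an irreducible nonhamiltonian module of quadratic vector fields, each satisfying (\ref{b1}) with some $q$. Then, modulo hamiltonian fields, either $\W$ is tautological, or $\s=\sl(3)$ and $\W$ is one of the two modules {\rm(d)}.
\end{theo}

In particular, the two 10-dimensional monogenic modules of \cite{PS} coincide with the modules (d), which are therefore monogenic.

\begin{rema}\rm
It was also conjectured in \cite{PS} that an irreducible module containing an admissible field of weight zero is monogenic. This is false for every simple $\s$ not of type $A$. For independent $h,h'\in\h$, the element $r=h\wedge h'$ lies in the irreducible complement of $\s$ in $\bigwedge^2\s$. The field $[x,r(x)]$ has weight zero, and its bivector is a multiple of the Poisson bivector $Z_h\wedge Z_{h'}$. By Theorem~\ref{simple} its module is not monogenic.
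\end{rema}

\section{Monogenic modules over semisimple Lie algebras}\label{semi}

Let $\s=\s_1\oplus\dots\oplus\s_m$ and $M=M_1\otimes\dots\otimes M_m$. The component $\ph(\s_i,\s_j;\s_k)$ can be nonzero only if $M_l$ is trivial for $l\notin\{i,j,k\}$, and $M_l=\s_l$ for each index $l$ occurring exactly once among $i,j,k$. We write $\h_i,R_i,W_i$ for the Cartan subalgebra, the roots and the Weyl group of $\s_i$.

\begin{lemm}\label{off}
If at least two of the $M_l$ are nontrivial, then $\ph(\s_i,\s_j;\s_k)=0$ for $k\notin\{i,j\}$.
\end{lemm}

\noindent Suppose not, and put $\s'=\bigoplus_{l\ne k}\s_l$. Then $M=Y\otimes\s_k$ for a nontrivial irreducible $\s'$-module $Y$. For $x\in\s'$ and $a\in\s_k$ we have $\ph_x(a)=f(x)\otimes a$, where $f:\s'\to Y$ is a nonzero equivariant quadratic map. For $c,c'\in\s'$, formula (\ref{pi}) gives $\pi_x(c,c')=0$ and $\pi_x(c,a)=cf(x)\otimes a$.

Let $x\in\h\cap\s'$ be regular in $\s'$, and put $l_\ga=e_\ga f(x)$ for the roots $\ga$ of $\s'$. These polynomials are not all zero. By (\ref{van}), $J_x(a,b,e_\al)=0$ for $a,b\in\s_k$ and any root $\al$ of $\s'$. Discard the products in which one factor has weight zero with respect to $\h\cap\s'$. What remains comes from
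$$
\Big(\sum_\ga\frac{e_\al l_\ga\wedge l_{-\ga}}{\ga(x)}\Big)\otimes(a\wedge b)\ \in\ {\textstyle\bigwedge^2}Y\otimes{\textstyle\bigwedge^2}\s_k\subset S^2M .
$$
So, if $\de=\al+\ga\ne0$, the component in $Y_\de\otimes Y_{-\ga}$ gives
\begin{equation}\label{ll}
\frac{e_\al l_\ga\otimes l_{-\ga}}{\ga(x)}+\frac{l_\de\otimes e_\al l_{-\de}}{\de(x)}=0,
\end{equation}
where the second term is absent if $\de$ is not a root.

Take $\ga$ of maximal height with $l_\ga\ne0$. By (\ref{ll}) with $\al$ simple, $l_\ga$ is a highest vector of $Y$. By (\ref{odd}) it is odd under $s_\ga$. Hence $l_{\pm\ga}=\ga(x)\la(x)y_{\pm}$, with a linear form $\la$ and constant vectors $y_\pm$. The same holds for all roots conjugate to $\ga$.

Suppose that $\ip\ga{\al^\vee}=-1$ for some root $\al$. Then $\de=s_\al\ga$ and $e_\al y_+\ne0$. So (\ref{ll}) makes $\ga\la^2$ a multiple of $\de\la'^2$ for a linear form $\la'$, contrary to unique factorization. If there is no such $\al$, then $\ga$ is a long root of an ideal of type $C_n$, $n\ge1$, and $Y$ is its adjoint module. This module does not occur in $S^2\s'$, so $f=0$, again a contradiction. \qed

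\begin{lemm}\label{uu}
If at least two of the $M_l$ are nontrivial, then $u=0$.
\end{lemm}

\noindent By Lemma~\ref{off} exactly two are nontrivial, say $M_1$ and $M_2$, and
$$
\ph_x(a)=K(x_1,a_1)\otimes x_2+x_1\otimes K'(x_2,a_2).
$$
Here $K:\s_1\otimes\s_1\to M_1$ and $K':\s_2\otimes\s_2\to M_2$ are equivariant. The first term is absent unless $M_2=\s_2$, and the second unless $M_1=\s_1$. Suppose $u\ne0$, say $K\ne0$ on $\h_1\times\h_1$. Choose $\al\in R_1$ with $e_\al K\ne0$ on $\h_1\times\h_1$, and any $\be\in R_2$. Then
\begin{align*}
H_{\al\be}&=-\be(x)\,e_\al K(x_1,h_1)\otimes e_\be-\al(x)\,e_\al\otimes e_\be K'(x_2,h_2)\ne0,\\
p_{\al\be}&=\be(x)\,K(x_1,e_\al)\otimes e_\be-\al(x)\,e_\al\otimes K'(x_2,e_\be).
\end{align*}

If $\s_1=\sl(2)$, then $\dim M_1=5$ and $K'=0$. Both $H_{\al\al}$ and $p_{-\al,\be}$ are nonzero. This contradicts Lemma~\ref{two}(2) for the triple $(\al,\al,\be)$.

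Let $\rank\s_1\ge2$. By Lemma~\ref{two}(3), the function $\kappa=p_{\al\be}/H_{\al\be}$ is odd under $ws_\be$ for every $w\in W_1$ with $w\al\ne\al$. The orbit $W_1\al$ has at least three elements, so there are three such $w$ with product $1$. It follows that $\kappa$ is odd under $s_\be$. It is then invariant under all such $w$, and they generate $W_1$.

If $\rank\s_2\ge2$, the same argument with the ideals exchanged shows that $\kappa$ is $W_2$-invariant. If $\s_2=\sl(2)$, then $K'$ is a multiple of the commutator, and the formulas above show that $\kappa$ does not depend on $x_2,h_2$. In both cases $\kappa$ is also even under $s_\be$, so $\kappa=0$. By Lemma~\ref{two}(1), $\xi_\be$ is a constant vector. Its component in $\h_1$ is nonzero, and it spans a $W_1$-invariant line because $W_1$ fixes $\be$. This is impossible. \qed

\begin{theo}\label{main}
Let $\s$ be a complex semisimple Lie algebra. Modulo hamiltonian fields, and up to the numbering of the simple ideals, the monogenic modules are exactly the nonzero modules {\rm(a)--(d)} listed in the Introduction.
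\end{theo}

\noindent We have seen that these modules are monogenic. Conversely, let $\W$ be monogenic.

Suppose first that $M_1$ and $M_2$ are nontrivial. Denote the components of a point in $\s_1$ and $\s_2$ by $x$ and $y$, and let $a,a'\in\s_1$, $b,b'\in\s_2$. By Lemmas~\ref{uu} and \ref{dix}, the bivectors $\pi=\pi_X$, $X\in\W$, are given by
$$
\pi(a,a')=\pi(b,b')=0,\qquad \pi(a,b)=\ip{r[x,a]}{[y,b]},
$$
where $r:\s_1\to\s_2$ is an arbitrary linear map. The Jacobi identity in $\s_2$ gives
$$
J(\pi)(a,a',b)=\big\langle[y,b],\,[r[x,a],r[x,a']]\big\rangle.
$$
If $\rank\s_1\ge2$, take $x\in\h_1$ regular and let $a,a'$ be two simple root vectors. This contradicts (\ref{van}). So $\s_1=\sl(2)$, and likewise $\s_2=\sl(2)$. Realize both as $\CC^3$ with the vector product, and let $r$ be the identity. Then $[[x,a],[x,a']]=\{a,a'\}\,x$, and (\ref{b1}) forces $\{q,b\}=\ip x{[y,b]}$. Hence
$$
(\LL_{\{q,\cdot\}}\pi)(b,b')=-\pi(\{q,b\},b')-\pi(b,\{q,b'\})=-2\ip xy\{b,b'\}\ne0,
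$$
contrary to (\ref{b2}).

So we may assume that $M_l$ is trivial for $l>1$. Let $X^{(i)}$ be the field on $\s_i$ defined by $\ph(\s_i,\s_i;\s_i)$. There are three possibilities for the fields $X\in\W$:
\begin{itemize}
\item $M_1$ is trivial and $X=\sum_iX^{(i)}$;
\item $M_1=\s_1$ and $X=X^{(1)}_\ell+\sum_{j>1}(a_j\ell E_j+b_jC_j\dd_\ell)$, $\ell\in\s_1$;
\item $M_1$ is neither of these and $X=X^{(1)}$.
\end{itemize}
Restricting (\ref{b1}) to points and arguments in $\s_i$, we see that $X^{(i)}$ satisfies (\ref{b1}) on $\s_i$. So Theorem~\ref{simple} and Example~\ref{sl2} apply to it.

They exclude the first possibility. In the second, $X^{(1)}_\ell=a_1\ell E_1+b_1C_1\dd_\ell$ modulo hamiltonian fields, and Theorem~\ref{fam} gives (a) or (b). In the third, $\W$ is of type (c), or it is one of the modules (d) of $\s_1=\sl(3)$. In the latter case suppose $m>1$. Then (\ref{b1}), evaluated on two elements of $\s_2$ and on $c\in\s_1$, gives $\{q,c\}=0$. So $J(\pi_X)=0$ for all $X\in\W$. This is impossible, since by \cite[Th.~6.1]{PS} some element of (d) satisfies (\ref{b1}) on $\sl(3)$ with a $q$ that is not a Casimir function. Hence $\s=\sl(3)$. \qed

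\section{Superpositions of the monogenic families on $\gl(3)^*$}\label{max}

Let $\s=\sl(3)$ with the trace form. For a skew-symmetric operator $r$ put $r(a,b)=\tr(r(a)b)$, and extend this form to $\gl(3)$ so that the scalars lie in its kernel. By (\ref{pi}),
\begin{equation}\label{pir}
\tfrac12\pi_{X_r}(a,b)=r(ax,bx)-r(xa,xb)+r(x,axb-bxa).
\end{equation}

\begin{theo}\label{mix}
Let $r=r_++r_-$ with $r_\pm\in\Lambda_\pm$. The field $X_r$ is admissible if and only if $r_+=0$ or $r_-=0$.
\end{theo}

\noindent Only the necessity has to be proved. Let $C=\tr x^2$. Since $X_{r_+}$ and $X_{r_-}$ are admissible, the bivector $J(\pi_{X_r})(C,\cdot,\cdot)$ equals $\Phi(r_+\otimes r_-)$ for an equivariant linear map $\Phi$. It vanishes if $X_r$ is admissible.

Up to sign, the sum of the highest vectors of $\Lambda_+$ and $\Lambda_-$ is $r=A\wedge B$, where $A=E_{12}+E_{23}$ and $B=A^2=E_{13}$. For a matrix $T$ define linear vector fields and a linear bivector on $\gl(3)$ by
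$$
\la_Ta=Ta,\qquad\rho_Ta=aT,\qquad P_T(a,b)=aTb-bTa .
$$
The $P_T$ are pairwise compatible Poisson bivectors, and $\LL_{\la_S}P_T=-P_{TS}$, $\LL_{\rho_S}P_T=-P_{ST}$. Put $f=\tr(Ax)$ and $g=\tr(Bx)$. The bivector (\ref{pir}) is the restriction to $\sl(3)$ of
$$
\la_A\wedge\la_B-\rho_A\wedge\rho_B+\sigma,\qquad\sigma=gP_A-fP_B,
$$
for which the trace is a Casimir function. The four vector fields here commute. Since $AB=BA=B^2=0$,
$$
\sigma(g,\cdot)=0,\quad\sigma(f,\cdot)=gZ_B,\quad
\LL_{\la_A}\sigma=\LL_{\rho_A}\sigma=-2gP_B,\quad\LL_{\la_B}\sigma=\LL_{\rho_B}\sigma=0.
$$
By (\ref{rules}), $J(\sigma)=-gP_B\wedge Z_B$ and $J(\frac12\pi_{X_r})=-3gP_B\wedge Z_B$. The contraction of the latter with $C$ is a nonzero multiple of $g\,[x^2,B]\wedge[x,B]$, which does not vanish at a generic $x\in\sl(3)$.

Thus $\Phi$ is nonzero on the product of the highest vectors. Its kernel therefore lies in the invariant complement of the Cartan component of $\Lambda_+\otimes\Lambda_-$. By the Borel--Weil theorem, the projection to the Cartan component is the multiplication of sections of line bundles on the flag variety. So it kills no nonzero decomposable tensor, and $\Phi(r_+\otimes r_-)=0$ implies $r_+\otimes r_-=0$. \qed

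\begin{rema}\rm
With $c_{ijkl}=r(E_{ij},E_{kl})$, formula (\ref{pir}) is the bivector of \cite[Th.~3.1]{PSk}. That theorem says that $X_r$ is admissible whenever $c$, together with a symmetric tensor, solves the linear-quadratic equation of \cite{PSk}. Hence this equation has no solution with $c\in\Lambda_+\oplus\Lambda_-$ outside $\Lambda_+\cup\Lambda_-$.
\end{rema}

\begin{coro}
Let $\s$ be simple of rank at least two. Modulo hamiltonian fields, every nonzero $\s$-invariant linear space of admissible fields is the tautological module or one of the modules {\rm(d)}.
\end{coro}

\noindent By Theorem~\ref{simple} such a space is a sum of the modules named, so we may assume $\s=\sl(3)$. By Theorem~\ref{mix} it does not contain both modules (d). Suppose that it contains one of them together with the tautological module. Let $K=\tr x^3$. By the Cayley--Hamilton theorem $X_rK=6\tr(r(x)x^3)=0$, so $\pi_{X_r}(K,\cdot)=0$. Contracting the second formula of (\ref{tw}) with $K$, we get $3K\,\LL_{Z_\ell}\pi_{X_r}=0$ for all $\ell$. Then every $\pi_{X_r}$ is invariant, which is absurd. \qed

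\begin{thebibliography}{99}

\bibitem{BPS} V.~Bovdi, A.~Panasyuk and V.~Shevchishin, On linear-quadratic Poisson pencils on trivial central extensions of semisimple Lie algebras, \emph{Anal. Math. Phys.} 16 (2026), no.~1.

\bibitem{Dix} J.~Dixmier, Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples, \emph{J. Reine Angew. Math.} 309 (1979), 183--190.

\bibitem{Don} J.~Donin, Double quantization on coadjoint representations of simple Lie groups and its orbits, arXiv:math/9909160.

\bibitem{DGS} J.~Donin, D.~Gurevich and S.~Shnider, Invariant quantization in one and two parameters on semisimple coadjoint orbits of simple Lie groups, arXiv:math/9807159.

\bibitem{KLO} B.~Khesin, A.~Levin and M.~Olshanetsky, Bihamiltonian structures and quadratic algebras in hydrodynamics and on non-commutative torus, \emph{Comm. Math. Phys.} 250 (2004), 581--612.

\bibitem{Kos} B.~Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras, \emph{Topology} 3 (1965), suppl.~2, 147--159.

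\bibitem{KZ} T.~Krasnov and A.~Zotov, Trigonometric integrable tops from solutions of associative Yang--Baxter equation, \emph{Ann. Henri Poincar\'e} 20 (2019), 2671--2697.

\bibitem{OV} A.~L.~Onishchik and E.~B.~Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem{PS} A.~Panasyuk and V.~Shevchishin, On linear-quadratic Poisson pencils on trivial central extensions of semisimple Lie algebras, arXiv:1909.03561.

\bibitem{PSk} A.~Panasyuk and T.~Skrypnyk, On compatible linear and quadratic Poisson brackets on $gl(N)$, arXiv:2509.24054.

\bibitem{Skl} E.~K.~Sklyanin, Some algebraic structures connected with the Yang--Baxter equation, \emph{Funct. Anal. Appl.} 16 (1982), 263--270.

\bibitem{Sok} V.~V.~Sokolov, Elliptic Calogero--Moser Hamiltonians and compatible Poisson brackets, in \emph{Recent Developments in Integrable Systems and Related Topics of Mathematical Physics}, Springer Proc. Math. Stat. 273, Springer, 2018.

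\end{thebibliography}

\end{document}
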